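\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}

\title[Freeness of Dunkl line arrangements]
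{On the freeness of Dunkl line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the freeness of complex line arrangements which carry a Dunkl
connection with positive weights. They include the arrangements of real
$\vee$-systems of rank three, which Feigin and Veselov conjectured to be free.
The weights determine a family of rank two bundles for which Miyaoka's
inequality is an equality, and we follow this family to its pseudo-effective
threshold. Our main results show that the arrangement is free unless four
explicit numerical conditions hold simultaneously at the threshold. We know no
example satisfying all four. In particular, every Dunkl line arrangement
without double points is free. No classification is used.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:Intro}

Let $\Ac$ be an essential and irreducible arrangement of $n$ planes through the
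origin of $\CC^3$, which we also regard as lines in $\PP^2$. It is called free
if the polynomial vector fields tangent to all its members form a free module
over the polynomial ring. The classical examples come from groups. Terao
\cite{Ter80} proved that the mirrors of a finite unitary reflection group form
a free arrangement. Orlik and Terao \cite{OT93} and Hoge and R\"ohrle
\cite{HR13} then showed, case by case, that all restrictions of such
arrangements are free as well.

\bigskip

These examples share a structure which makes sense without a group. Fix a
Hermitian inner product, let $\pi_H$ be the orthogonal projection with kernel
$H=\ker\alpha_H$, and choose numbers $a_H>0$. Following Couwenberg, Heckman and
Looijenga \cite{CHL05}, we call $\Ac$ a \emph{Dunkl arrangement} if for some
such choice the connection
\[
  d-\sum_{H\in\Ac}a_H\frac{d\alpha_H}{\alpha_H}\,\pi_H
\]
is flat. These arrangements appear as the equality cases of the Miyaoka--Yau
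type inequalities of Panov \cite{Pan09} and of de Borbon and Panov
\cite{dBP24}, \cite{dBP26}.

The real Dunkl arrangements are those of Veselov's real $\vee$-systems
\cite{Ves99}, see \cite{dBPV26}. Feigin and Veselov \cite{FV18} conjectured
that the arrangement of any $\vee$-system is free. They verified this for all
known systems, and for the harmonic ones, which by definition have enough
parallel polynomial vector fields. In rank three, de Borbon, Panov and Veselov
\cite{dBPV26} showed that the known real systems are the only ones with at most
$27$ vectors. Moreover, de Borbon and Veselov \cite{dBV26} proved that there
are only finitely many irreducible ones up to projective equivalence. Both
results rest on the real structure.

\bigskip

In this note we derive freeness from the numerical relations among the $a_H$
alone, for real and non-real arrangements alike. Let $\Mc$ be the set of
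\emph{multiple points} of $\Ac$, by which we mean the points of $\PP^2$ on at
least three lines. The letter $X$ always stands for a multiple point, and we
put $a_X:=\frac12\sum_{H\ni X}a_H$.

\begin{definition}
\label{def:Weight}
A \emph{Dunkl weight} on $\Ac$ is a vector $a\in\QQ^{\Ac}$ such that
\begin{itemize}
\item[(D1)] $\sum_{H}a_H=3$;
\item[(D2)] $a_H+\sum_{X\in H}(a_X-a_H)=1$ for all $H$;
\item[(D3)] $0<a_H<1$ for all $H$, and $a_H<a_X<1$ whenever $X\in H$.
\end{itemize}
\end{definition}

Every Dunkl arrangement has a Dunkl weight (Lemma \ref{lem:Dunkl}). Write
$s_+:=\max(s,0)$. To a Dunkl weight we attach the functions
\begin{align*}
  d(t)&:=t-1-\sum_{H}(ta_H-1)_+,\\
  \mu_X(t)&:=(ta_X-1)_+-\sum_{H\ni X}(ta_H-1)_+,\\
  v(t)&:=d(t)^2-\sum_{X}\mu_X(t)^2 .
\end{align*}
Our first theorem reads as follows.

\begin{theorem}
\label{thm:Main}
Let $a$ be a Dunkl weight on $\Ac$. Then $v$ has a smallest zero $T$ in
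$(1,\infty)$, and $T$ is rational. If $d(T)\neq0$, then $\Ac$ is free.
\end{theorem}

For instance, the icosahedral arrangement has $T=5$ and $d(T)=4$, and Klein's
arrangement of $21$ lines has $T=9$ and $d(T)=2$.

If $d(T)=0$, then also $\mu_X(T)=0$ for every $X$. To treat this case, let
$\chi_0(\Bc,t):=\chi(\Bc,t)/(t-1)$ denote the reduced characteristic polynomial
of a nonempty subarrangement $\Bc\subseteq\Ac$. It is a quadratic polynomial.

\begin{theorem}
\label{thm:Degenerate}
In the situation of Theorem \ref{thm:Main} assume $d(T)=0$, and set
$\Bc:=\{H\in\Ac\mid Ta_H\geq1\}$. Then $\Ac$ is free in each of the following
cases:
\begin{itemize}
\item[i)] $2T>n-4$;
\item[ii)] $\chi_0(\Ac,t)$ has a real root smaller than $T+2$;
\item[iii)] the roots of $\chi_0(\Bc,t)$ are real.
\end{itemize}
\end{theorem}

Combining the two theorems, we obtain a statement in which $T$ no longer
appears.

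\begin{corollary}
\label{cor:NoDouble}
Let $a$ be a Dunkl weight on $\Ac$. Suppose that some line of minimal weight
meets no line of larger weight in a double point. Then $\Ac$ is free.
In particular, every Dunkl line arrangement without double points is free.
\end{corollary}

\begin{remark}
\label{rem:Short}
These results fall short of proving that all Dunkl line arrangements are free,
and they do not prove the conjecture of Feigin and Veselov. The case left open
is $d(T)=0$ with i), ii) and iii) all false. We know no such arrangement, but
we have not been able to exclude one.
\end{remark}

\bigskip

The proofs work on the Kummer covers of Hirzebruch \cite{Hir83}. The Chern
number identity in Section \ref{sec:Threshold} is a form of the proportionality
of Barthel, Hirzebruch and H\"ofer \cite{BHH87}, and Lemma \ref{lem:Miyaoka} is
due to Miyaoka \cite{Miy77}, \cite{Miy84}. Bogomolov's inequality was applied
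to weighted line arrangements by Panov \cite{Pan09}. The idea of scaling the
weights until a hyperbolic structure degenerates comes from \cite{CHL05}. What
we add is that the degeneration produces a line subbundle, which descends to a
splitting of the logarithmic bundle on $\PP^2$.

\bigskip

Section \ref{sec:Recoll} collects the facts we need on line arrangements and on
rank two bundles. In Section \ref{sec:Forms} we introduce bundles of weighted
logarithmic forms and prove a freeness criterion in terms of them. Section
\ref{sec:Threshold} studies the family of such bundles attached to a Dunkl
weight. The results stated above are proved in Section \ref{sec:Proofs}, and
Section \ref{sec:Concl} discusses what remains open.


\section{Recollection and preliminaries}
\label{sec:Recoll}

All varieties are complex, and $\equiv$ denotes numerical equivalence.

\subsection{Line arrangements}

We use \cite{OT92} for arrangements and \cite{OSS80} for bundles on $\PP^2$.
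The sheaf of vector fields on $\PP^2$ tangent to $\Ac$ is locally free of rank
two. We write it as $\Dc(1)$ and denote its dual by $\Omega^1(\log\Ac)$. Then
$\det\Dc=\Oc(1-n)$, and by \cite{MS01}
\begin{equation}
\label{eq:MS}
  c_2(\Dc(j))=\chi_0(\Ac,j)\qquad(j\in\ZZ).
\end{equation}
For an arrangement $\Bc$ of $b$ lines we have
\begin{equation}
\label{eq:Chi}
  \chi_0(\Bc,t)=t^2-(b-1)t-(b-1)+\sum_p(|\Bc_p|-1),
\end{equation}
where $p$ runs over the intersection points of $\Bc$, and $\Bc_p$ is the set of
lines of $\Bc$ through $p$.

The arrangement $\Ac$ is free if and only if $\Dc$ is a sum of line bundles. By
Horrocks' criterion this is equivalent to $H^1(\PP^2,\Dc(j))=0$ for all $j$. In
particular, $\Ac$ is free if $\Omega^1(\log\Ac)$ has a line subbundle.

For each $X\in\Mc$ we fix an affine chart with origin $X$. Let $x,y$ be linear
coordinates on it, and let $Q(x,y)$ be the equation of the $m_X$ lines through
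$X$. By Saito's criterion, the fields
\begin{equation}
\label{eq:Basis}
  \theta_1:=x\partial_x+y\partial_y,\qquad
  \theta_2:=Q_y\partial_x-Q_x\partial_y
\end{equation}
form a basis of $\Dc(1)$ near $X$.

\subsection{Dunkl weights}

The following relations are well known, cf.\ \cite{CHL05}, \cite{Pan09}.

\begin{lemma}
\label{lem:Dunkl}
Every Dunkl arrangement has a Dunkl weight.
\end{lemma}
\begin{proof}
Flatness means that $\sum_{H'\ni p}a_{H'}\pi_{H'}$ commutes with $\pi_H$ for
every intersection point $p$ and every $H\ni p$. Let $e_H$ be a unit normal of
$H$. At a double point the condition says that the two normals are orthogonal.
At a multiple point $X$ the sum has three distinct eigenlines in the plane
$X^\perp$, so it acts there by the scalar $a_X$.

Summing over the points of $H$, we see that $\sum_{H'\in\Ac}a_{H'}\pi_{H'}$
commutes with each $\pi_H$. By irreducibility it is a scalar, which we
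normalize to $1$. Its trace gives (D1), and its value at $e_H$ gives (D2).

At most one other line through $X$ has its normal orthogonal to $e_H$, whence
$a_H<a_X$. We have $a_X\leq1$, with equality only if all $e_{H'}$ with
$X\notin H'$ are orthogonal to $X^\perp$. Irreducibility excludes this, and in
the same way $a_H<1$. Finally, (D1) and (D2) are linear equations over $\QQ$
and (D3) is an open condition, so there is a rational solution.
\end{proof}

\subsection{Rank two bundles on surfaces}

Let $Y$ be a smooth projective surface and $F$ a rank two vector bundle on $Y$.
Put $\Delta(F):=4c_2(F)-c_1(F)^2$. A saturated subsheaf $L\subset F$ of rank
one is a line bundle. The map $L\to F$ vanishes on a finite scheme $W$, and
\begin{equation}
\label{eq:Length}
  (2L-c_1(F))^2+\Delta(F)=4\length(W).
\end{equation}
Semistability refers to the slope with respect to a fixed ample class.

\begin{theorem}
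\label{thm:Known}
\begin{itemize}
\item[(a)] {\rm(Bogomolov, see \cite[Thm.~3.4.1]{HL10})} If $F$ is semistable,
then $\Delta(F)\geq0$.
\item[(b)] {\rm(\cite[Thm.~IV.4.1]{Nak04})} If $F$ is semistable and
$\Delta(F)=0$, then the $\QQ$-twist of $F$ by $-\frac12c_1(F)$ is nef. In
particular, $F$ is semistable on every smooth curve in $Y$.
\item[(c)] {\rm(Bogomolov--Sommese, see \cite[Cor.~6.9]{EV92})} If $C\subset Y$
is a simple normal crossing divisor, then no invertible subsheaf of
$\Omega^1_Y(\log C)$ is big.
\end{itemize}
\end{theorem}

We often use that a class is big if it has positive square and positive
intersection with a nef class. For the reader's convenience we prove
Miyaoka's inequality in the form we need.

\begin{lemma}
\label{lem:Miyaoka}
Let $C$ be a simple normal crossing divisor and $F\subseteq\Omega^1_Y(\log C)$
a locally free subsheaf of rank two. Let $P$ be a nef and big $\QQ$-divisor
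such that $c_1(F)-3P$ is pseudo-effective. Then $\Delta(F)\geq3P^2$.
\end{lemma}
\begin{proof}
Suppose that $\Delta(F)<3P^2$. The bundle
$G_m:=\Sym^{2m}F\otimes(\det F)^{-m}$ is self-dual. For divisible $m$,
Riemann--Roch gives
\[
  \chi(G_m(mP))=m^3\bigl(P^2-\tfrac13\Delta(F)\bigr)+O(m^2).
\]
For large $m$ the divisor $2mP-K_Y$ is effective, so Serre duality gives
$h^2(G_m(mP))\leq h^0(G_m(mP))$. Hence $G_m(mP)$ has a nonzero section for some
$m>0$.

This section is a binary form of degree $2m$. We pull back everything to a
smooth generically finite cover over which the form splits into linear factors
and on which the preimage of $C$ has simple normal crossings. The hypotheses
are preserved, and all intersection numbers are multiplied by the degree. The
factors define saturated subsheaves $L_1,\ldots,L_{2m}\subset F$ such that
$\sum_jL_j-m(c_1(F)-P)$ is effective. Thus for some $j$ the class
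$\xi:=2L_j-c_1(F)$ satisfies $\xi\cdot P\geq-P^2$.

By Theorem \ref{thm:Known}(c), the class $\xi+3P=2L_j-(c_1(F)-3P)$ is not big.
As $(\xi+3P)\cdot P>0$, we get $(\xi+3P)^2\leq0$. Now \eqref{eq:Length} yields
\[
  \Delta(F)\geq-\xi^2\geq9P^2+6\,\xi\cdot P\geq3P^2,
\]
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:KV}
Let $F$ be a nef bundle of rank two with $c_1(F)\equiv0$, and let $M$ be a nef
and big line bundle. Then $H^1(Y,F^\vee\otimes M^{-1})=0$.
\end{lemma}
\begin{proof}
Let $p:\PP(F)\to Y$ be the bundle of rank one quotients, with tautological
class $\zeta$. The group is dual to
\[
  H^1(Y,K_Y\otimes F\otimes M)
  =H^1\bigl(\PP(F),K_{\PP(F)}+3\zeta+p^*(M-\det F)\bigr).
\]
The class $3\zeta+p^*(M-\det F)$ is nef, and its cube is at least $9M^2>0$. So
the Kawamata--Viehweg theorem applies.
\end{proof}


\section{Weighted logarithmic forms}
\label{sec:Forms}

Let $Z\to\PP^2$ be the blow-up of the multiple points, and let $h$ be the
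pull-back of the class of a line. We write $\Gamma_H$ for the strict transform
of $H$ and $\Gamma_X$ for the exceptional curve over $X$. With
$I:=\Ac\sqcup\Mc$, the divisor $\Gamma:=\sum_{i\in I}\Gamma_i$ has simple
normal crossings. If $b_H$ is the number of multiple points on $H$, then
$\Gamma_H^2=1-b_H$. We fix an ample divisor $A$ on $Z$ and set
\[
  \Cc:=\{\xi\in N^1(Z)_\RR\mid\xi^2\geq0,\ \xi\cdot A\geq0\}.
\]
By the Hodge index theorem, two classes in $\Cc$ whose sum is not big have
square zero and lie on a common ray.

For an integer $q\geq2$, let $\varphi:Y\to Z$ be the normalization of $Z$ in
the field obtained by adjoining $q$-th roots of all $\alpha_H/\alpha_{H'}$.
This Galois cover is smooth and \'etale off $\Gamma$. Locally it extracts
$q$-th roots of the equations of the branches of $\Gamma$, see \cite{Hir83}.
Thus $\varphi^*\Gamma_i=qC_i$ for smooth curves $C_i$, and
$\varphi^*\Omega^1_Z(\log\Gamma)=\Omega^1_Y(\log\sum C_i)$.

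We always take $q$ so divisible that the $\QQ$-divisors at hand become integral
on $Y$, and we omit $\varphi^*$. Intersection numbers on $Y$ are divided by
$\deg\varphi$, and degrees on $C_i$ by the degree of $C_i\to\Gamma_i$.
Semistability on $Y$ is taken with respect to $A$.

\subsection{The bundles}

Near a point of $Z$ we use coordinates $z_1,z_2$ centred at that point with
$\Gamma\subseteq\{z_1z_2=0\}$. At a point of $\Gamma_X$ we require $z_1=x$ and
$z_2=y/x$ for suitable linear coordinates $x,y$ at $X$. Put
$\nu_j:=z_j\partial_{z_j}$ if $\{z_j=0\}$ is a branch of $\Gamma$, and
$\nu_j:=\partial_{z_j}$ otherwise.

In the first case we call $\nu_j$ the \emph{normal field} of the branch. The
normal field of $\Gamma_X$ is $\theta_1$. That of $\Gamma_H$ depends on the
coordinates, but two choices differ by an equation of $\Gamma_H$ times a
logarithmic vector field.

\begin{definition}
A vector $\beta\in\QQ_{\geq0}^I$ is \emph{admissible} if $\beta_H<1$ for all
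$H\in\Ac$. For such $\beta$, let
$F_\beta\subseteq\varphi^*\Omega^1_Z(\log\Gamma)$ be the sheaf of forms whose
value on the normal field of $\Gamma_i$ lies in $\Oc_Y(-\beta_i\Gamma_i)$ for
every $i$.
\end{definition}

The sheaf $F_\beta$ is well defined and Galois invariant. It has the local
basis $\varepsilon_1,\varepsilon_2$ given by
$\varepsilon_j(\nu_k)=\delta_{jk}z_j^{\beta_j}$. Here $\beta_j$ is the weight
of the branch $\{z_j=0\}$, and it is zero if this curve is not in $\Gamma$.
Evaluation on the normal field gives a surjection
\[
  \res_i:F_\beta|_{C_i}\longrightarrow\Oc_Y(-\beta_i\Gamma_i)|_{C_i},
\]
which does not depend on the coordinates because $\beta_H<1$.

Let $e$ be the topological Euler characteristic, and let $\Gamma_i^\circ$ be
$\Gamma_i$ minus the other components. For arbitrary $\beta\in\RR^I$ we define
\begin{align*}
  c_1(\beta)&:=K_Z+\sum_i(1-\beta_i)\Gamma_i,\\
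  c_2(\beta)&:=e(Z\setminus\Gamma)+\sum_i\beta_i\,e(\Gamma_i^\circ)
      +\sum_{i<j}\beta_i\beta_j\,\Gamma_i\cdot\Gamma_j,\\
  \rho_i(\beta)&:=-\beta_i\Gamma_i^2,\\
  \kappa_i(\beta)&:=-2+\sum_{j\neq i}(1-\beta_j)\,\Gamma_i\cdot\Gamma_j,
\end{align*}
and $\Delta(\beta):=4c_2(\beta)-c_1(\beta)^2$. Adjunction and differentiation
give
\begin{equation}
\label{eq:Partials}
  c_1\cdot\Gamma_i=\rho_i+\kappa_i,\qquad
  \frac{\partial c_2}{\partial\beta_i}=-\kappa_i,\qquad
  \frac{\partial\Delta}{\partial\beta_i}=2(\rho_i-\kappa_i).
\end{equation}

\begin{lemma}
\label{lem:Chern}
For admissible $\beta$, the Chern classes of $F_\beta$ are $c_1(\beta)$ and
$c_2(\beta)$. The image of $\res_i$ has degree $\rho_i(\beta)$, and its kernel
has degree $\kappa_i(\beta)$.
\end{lemma}
\begin{proof}
The local bases give the first Chern class, and the two degrees follow from
\eqref{eq:Partials}. The formula for $c_2$ is classical for $\beta=0$. Raising
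$\beta_i$ by $1/q$ replaces $F_\beta$ by the kernel of
$F_\beta\to\Oc_Y(-\beta_i\Gamma_i)|_{C_i}$. This elementary transformation
lowers the second Chern class by $\kappa_i/q$. Since $\kappa_i$ does not depend
on $\beta_i$, the polynomial $c_2(\beta)$ drops by the same amount.
\end{proof}

\subsection{Invariant subsheaves}

Let $\omega$ be a nonzero rational $1$-form on $\PP^2$. It spans saturated rank
one subsheaves $L_\omega\subset\Omega^1_Z(\log\Gamma)$ and
$L_\omega(\beta)\subset F_\beta$. Evaluate a local generator of $L_\omega$ on
the normal field of $\Gamma_i$, and let $o_i\in\ZZ_{\geq0}\cup\{\infty\}$ be the
order of the result along $\Gamma_i$. Then
\[
  L_\omega(\beta)=L_\omega-\sum_i(\beta_i-o_i)_+\Gamma_i .
\]
This formula also makes sense for real $\beta$. We set
\[
  \xi_\omega(\beta):=2L_\omega(\beta)-c_1(\beta)\in N^1(Z)_\RR .
\]

\begin{lemma}
\label{lem:Xi}
Let $\beta$ be admissible.
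\begin{itemize}
\item[(a)] We have $\xi_\omega(\beta)^2+\Delta(\beta)\geq0$, with equality if
and only if $L_\omega(\beta)$ is a subbundle of $F_\beta$.
\item[(b)] The class $\xi_\omega(\beta)+c_1(\beta)$ is not big.
\item[(c)] $F_\beta$ is semistable if and only if
$\xi_\omega(\beta)\cdot A\leq0$ for all $\omega$.
\item[(d)] The integers $L_\omega\cdot A$ are bounded above. On a bounded set
of weights, only finitely many functions $\xi_\omega-2L_\omega$ occur, and they
are continuous and piecewise affine over $\QQ$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is \eqref{eq:Length}, and (b) is Theorem \ref{thm:Known}(c). The
maximal destabilizing subsheaf of an unstable $F_\beta$ is unique and therefore
Galois invariant. By Galois descent it is spanned by a rational form on $Z$,
which proves (c). For (d), the degrees of the subsheaves of a fixed bundle are
bounded above, and all sufficiently large values of $o_i$ give the same
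function.
\end{proof}

The next result is the link between these bundles and freeness.

\begin{proposition}
\label{prop:Criterion}
Let $\beta$ be admissible and let $L_\omega(\beta)$ be a subbundle of
$F_\beta$. Assume that for every multiple point $X$
\[
  \xi_\omega(\beta)\cdot\Gamma_X\geq0\quad\text{and}\quad
  \kappa_X(\beta)-\rho_X(\beta)>-2 .
\]
Then $\Ac$ is free.
\end{proposition}
\begin{proof}
We show that $\omega$ spans a line subbundle of $\Omega^1(\log\Ac)$. At a given
point of $\PP^2$ this means that, of the two values of $\omega$ on a local
basis of $\Dc(1)$, one is a regular multiple of the other.

Put $L:=L_\omega(\beta)$. A local generator of $L$ has the form
$f_1\varepsilon_1+f_2\varepsilon_2$, where $f_1$ or $f_2$ is a unit. Then
\begin{equation}
\label{eq:Phi}
  \phi:=\frac{\omega(\nu_1)}{\omega(\nu_2)}
      =\frac{f_1}{f_2}\,z_1^{\beta_1}z_2^{-\beta_2}.
\end{equation}
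The left side is defined on $Z$, so its orders along divisors are integers.
Hence $\phi$ is regular whenever $f_2$ is a unit and $\beta_2<1$. Away from the
multiple points, $\nu_1,\nu_2$ is a basis of $\Dc(1)$ and both weights are
smaller than $1$. By symmetry this settles all such points.

Now fix $X\in\Mc$. Along $\Gamma_X$ we still have $\beta_2<1$. As $\theta_2$ is
homogeneous, the basis \eqref{eq:Basis} takes the form
\begin{equation}
\label{eq:Theta}
  \theta_1=\nu_1,\qquad\theta_2=z_1^{m_X-2}(g_1\nu_1+g_2\nu_2),
\end{equation}
where $g_1,g_2$ are regular functions of $z_2$ and $g_2$ is a unit. A rational
function without poles in a punctured neighbourhood of $X$ is regular at $X$.
So it suffices to show that one of the two quotients of $\omega(\theta_1)$ and
$\omega(\theta_2)$ has no poles near $\Gamma_X$, except along $\Gamma_X$
itself.

Suppose first that $\res_X$ vanishes on $L$. At every point of $C_X$ the
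function $f_2$ is then a unit, while $f_1$ vanishes along $C_X$. Thus $\phi$ is
regular and vanishes along $\Gamma_X$, and
\[
  \frac{\omega(\theta_1)}{\omega(\theta_2)}
  =z_1^{2-m_X}\frac{\phi}{g_1\phi+g_2}
\]
has the required property.

Suppose next that $\res_X$ does not vanish on $L$. By Galois invariance it
vanishes identically on no component of $C_X$. Its zero divisor is invariant
and has degree
\[
  \rho_X-L\cdot\Gamma_X
  =\tfrac12\bigl(\rho_X-\kappa_X-\xi_\omega(\beta)\cdot\Gamma_X\bigr)<1 .
\]
So at each point the order of $f_1|_{C_X}$, measured in the coordinate $z_2$,
is smaller than $1$.

We claim that $1/\phi$ has poles only along $\Gamma_X$. Where $f_1$ is a unit
this is clear from \eqref{eq:Phi}. At any other point $f_2$ is a unit, so
$\phi$ is regular, and its order along $\Gamma_X$ is $\beta_1$. Write
$\phi=z_1^{\beta_1}\phi_0$ with $\phi_0$ regular on $Z$. Then
$f_1=f_2z_2^{\beta_2}\phi_0$, and the bound on the order forces $\phi_0$ to be
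a unit. This proves the claim. Therefore
$\omega(\theta_2)/\omega(\theta_1)=z_1^{m_X-2}(g_1+g_2/\phi)$ has the required
property.
\end{proof}


\section{The threshold of a Dunkl weight}
\label{sec:Threshold}

For the rest of the paper we fix a Dunkl weight $a$. For $t\in\RR$ put
\[
  \gamma_H(t):=1-ta_H,\qquad\gamma_X(t):=ta_X-1 .
\]
Let $\beta_i(t):=\gamma_i(t)_+$ and $\tau_i(t):=(-\gamma_i(t))_+$, so that
$\beta=\gamma+\tau$. The vector $\beta(t)$ is admissible for rational $t>0$.
We define
\[
  R_t:=(t-1)h-\sum_X\gamma_X(t)\Gamma_X,\quad
  N_t:=\sum_i\tau_i(t)\Gamma_i,\quad
  P_t:=R_t-N_t
\]
and $\iota(t):=\sum_{i<j}\tau_i(t)\tau_j(t)\,\Gamma_i\cdot\Gamma_j\geq0$. Since
$\Gamma_H\equiv h-\sum_{X\in H}\Gamma_X$, we have
\begin{equation}
\label{eq:P}
  P_t\equiv d(t)h-\sum_X\mu_X(t)\Gamma_X,\qquad P_t^2=v(t).
\end{equation}

\begin{lemma}
\label{lem:Identities}
At $\beta=\beta(t)$ the following identities hold:
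\begin{itemize}
\item[(a)] $c_1\equiv3P_t+2N_t$;
\item[(b)] $P_t\cdot\Gamma_i=-\beta_i\Gamma_i^2
   -\sum_{j\neq i}\tau_j\,\Gamma_i\cdot\Gamma_j$;
\item[(c)] $\kappa_i-\rho_i=P_t\cdot\Gamma_i+2\tau_i\Gamma_i^2$;
\item[(d)] $\Delta=3P_t^2-4\iota(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
From (D1) and $K_Z\equiv-3h+\sum_X\Gamma_X$ we get $c_1(\gamma)\equiv3R_t$.
Hence $c_1(\beta)\equiv3R_t-N_t$, which is (a).

Condition (D2) says that $\sum_{X\in H}a_X=1+(b_H-1)a_H$. It follows that
$R_t\cdot\Gamma_H=(b_H-1)(1-ta_H)$. Together with $R_t\cdot\Gamma_X=\gamma_X$
this gives
\begin{equation}
\label{eq:R}
  R_t\cdot\Gamma_i=-\gamma_i\Gamma_i^2\qquad(i\in I),
\end{equation}
and (b) follows. Part (c) follows from (a), (b) and
$\kappa_i-\rho_i=c_1\cdot\Gamma_i+2\beta_i\Gamma_i^2$.

By \eqref{eq:R} and \eqref{eq:Partials}, $\rho_i(\gamma)=R_t\cdot\Gamma_i$ and
$\kappa_i(\gamma)=2R_t\cdot\Gamma_i$. Differentiating $c_1(\gamma)\equiv3R_t$
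gives $-\sum_i\gamma_i'\Gamma_i\equiv3R_t'$. Thus
\[
  \frac{d}{dt}c_2(\gamma(t))=-\sum_i\kappa_i(\gamma)\gamma_i'
  =6R_t\cdot R_t' .
\]
At $t=0$ we have $\gamma_H=1$ and $\gamma_X=-1$, so
\[
  c_2(\gamma(0))=e(\PP^2\setminus\Mc)-\sum_Xe(\Gamma_X)=3-3|\Mc|=3R_0^2 .
\]
Hence $c_2(\gamma)=3R_t^2$ and $\Delta(\gamma)=3R_t^2$ for all $t$.

Put $\sigma:=\sum_i\tau_i^2\Gamma_i^2$. Then $R_t\cdot N_t=\sigma$ by
\eqref{eq:R}, and $N_t^2=\sigma+2\iota$. So $P_t^2=R_t^2-\sigma+2\iota$. On the
other hand, the Taylor expansion of $\Delta$ at $\gamma$ reads
\[
  \Delta(\gamma+\tau)=3R_t^2-2R_t\cdot N_t+(2\iota-\sigma)
  =3R_t^2-3\sigma+2\iota .
\]
Comparing the two expressions proves (d).
\end{proof}

\begin{proposition}
\label{prop:Nef}
The function $v$ has a smallest zero $T$ in $(1,\infty)$. For $1<t\leq T$ the
class $P_t$ is nef and $\iota(t)=0$.
\end{proposition}
\begin{proof}
By (D3) we have $P_t\equiv(t-1)h$ for $t$ close to $1$. Let $(1,T)$ be the
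largest interval of this form on which $P_t$ is big. It is bounded, because
$P_t\cdot h=d(t)=n-1-2t$ for large $t$.

Let $t\in(1,T)$ be rational, and let $P_t=P^++P^-$ be the Zariski
decomposition. By Lemma \ref{lem:Identities}(a), we may apply Lemma
\ref{lem:Miyaoka} to $F_{\beta(t)}$ and $P^+$. We obtain
\[
  3(P^+)^2\leq\Delta(\beta(t))=3(P^+)^2+3(P^-)^2-4\iota(t).
\]
Since $(P^-)^2<0$ unless $P^-=0$, the class $P_t$ is nef and $\iota(t)=0$. By
continuity the same holds for all real $t\in(1,T]$. Therefore $v>0$ on $(1,T)$.
The class $P_T$ is nef and not big, so $v(T)=0$.
\end{proof}

To form the bundle $F_{\beta(T)}$ we need the following.

\begin{proposition}
\label{prop:Rational}
The number $T$ is rational.
\end{proposition}
\begin{proof}
Suppose that it is not. Then $\beta(t)$, $\tau(t)$ and $P_t$ are affine over
$\QQ$ near $T$. The polynomial $\iota$ vanishes to the left of $T$, and hence
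near $T$. An irrational root of a nonzero rational polynomial of degree at most
two is simple. So $p:=P_T\cdot P'\neq0$, and $\Delta(\beta(t))=3v(t)<0$ for $t$
slightly larger than $T$.

Take rational numbers $t_k$ decreasing to $T$. By Theorem \ref{thm:Known}(a)
and Lemma \ref{lem:Xi}(a),(c), there are forms $\omega_k$ with
$\xi_{\omega_k}(\beta(t_k))\in\Cc$. The classes of bounded degree in $\Cc$ form
a compact set, and the $L_{\omega_k}$ lie in a lattice. So by Lemma
\ref{lem:Xi}(d) we may assume that all $\omega_k$ give the same function
$\xi(t):=\xi_{\omega_k}(\beta(t))$. It is affine over $\QQ$ near $T$, and
$\xi(T)\in\Cc$.

By Lemmas \ref{lem:Xi}(b) and \ref{lem:Identities}(a), the class $\xi(t)+3P_t$
is not big for rational $t$. As bigness is open, the same holds for real $t$.
Hence $\xi(T)\equiv\lambda P_T$ for some $\lambda\geq0$. Near $T$ the class
$\xi(t)+3P_t$ has positive degree, and with Lemma \ref{lem:Xi}(a) we get
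\[
  \xi(t)^2+3P_t^2\geq0,\qquad(\xi(t)+3P_t)^2\leq0 .
\]
Both left sides are rational polynomials of degree at most two which vanish at
$T$ without changing sign. So they vanish identically.

Put $u:=P_T\cdot\xi'$. Differentiating at $T$ gives $\lambda u+3p=0$ and
$(\lambda+3)(u+3p)=0$, whence $\lambda=1$. Thus the rational affine functions
$\xi(t)$ and $P_t$ agree at the irrational point $T$, and so they coincide near
$T$. Then the first polynomial equals $4v(t)$, which is not identically zero.
This is a contradiction.
\end{proof}


\section{Proofs of Theorems \ref{thm:Main} and \ref{thm:Degenerate}}
\label{sec:Proofs}

From here on $\beta$, $\tau$, $P$ and $N$ denote the values at $t=T$, and
$F:=F_{\beta}$. By Section \ref{sec:Threshold}, the class $P$ is nef,
$P^2=0$ and $\Delta(F)=0$.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The assertions on $T$ are Propositions \ref{prop:Nef} and \ref{prop:Rational}.
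Assume $d(T)\neq0$, so that $P\not\equiv0$. The $\Gamma_i$ span $N^1(Z)_\RR$,
so $P\cdot\Gamma_i>0$ for some $i$. By Lemma \ref{lem:Identities}(b) this
forces $\beta_i>0$, that is, $\tau_i=0$. Then $\kappa_i>\rho_i$ by Lemma
\ref{lem:Identities}(c). Thus the kernel of $\res_i$ destabilizes $F$ on the
components of $C_i$, and $F$ is not semistable by Theorem \ref{thm:Known}(b).

Choose $\omega$ such that $\xi:=\xi_\omega(\beta)$ satisfies $\xi\cdot A>0$. By
Lemma \ref{lem:Xi}(a) we have $\xi\in\Cc$. By Lemmas \ref{lem:Xi}(b) and
\ref{lem:Identities}(a), the class $\xi+3P$ is not big. Hence $\xi$ is a
positive multiple of $P$. In particular $\xi^2=0$, so $L_\omega(\beta)$ is a
subbundle, and $\xi\cdot\Gamma_X\geq0$ for all $X$. Finally,
\[
  \kappa_X-\rho_X=P\cdot\Gamma_X-2(1-Ta_X)_+>-2 .
\]
So $\Ac$ is free by Proposition \ref{prop:Criterion}.
\end{proof}

\bigskip

In the following four lemmas we assume $d(T)=0$. Then $\mu_X(T)=0$ for all $X$,
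and $P\equiv0$ by \eqref{eq:P}. Let $\Bc$ be as in Theorem
\ref{thm:Degenerate}, and let $\Mc_0$ be the set of multiple points on no line
of $\Bc$. Put $w_H:=\min(1,Ta_H)$. For $u\in[0,1]^\Ac$ we write
$s_X(u):=\sum_{H\ni X}u_H$ and define $\beta[u]\in\RR^I$ by
\[
  \beta[u]_H:=1-u_H,\qquad\beta[u]_X:=(s_X(u)-2)_+ .
\]

\begin{lemma}
\label{lem:Weights}
We have $\beta=\beta[w]$. If $X\in\Mc_0$, then $s_X(w)\leq2$. Every other
multiple point lies on at least two lines of $\Bc$.
\end{lemma}
\begin{proof}
For $X\in\Mc_0$ the equation $\mu_X(T)=0$ gives $Ta_X\leq1$. So $\beta_X=0$ and
$s_X(w)=2Ta_X\leq2$. Now let $X$ lie on $H\in\Bc$. By (D3),
\[
  \sum_{H'\ni X}\tau_{H'}=\beta_X=Ta_X-1>\tau_H ,
\]
so a second line of $\Bc$ passes through $X$. Moreover,
$s_X(w)=2Ta_X-\beta_X=\beta_X+2$.
\end{proof}

\begin{lemma}
\label{lem:Semistable}
The bundle $F$ is semistable.
\end{lemma}
\begin{proof}
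Otherwise Lemma \ref{lem:Xi} gives a nonzero class
$\xi=\xi_\omega(\beta)\in\Cc$ such that $\xi+2N$ is not big. We claim that
$\xi\cdot\Gamma_i\leq0$ for all $i$. If $\tau_i>0$, this holds because
$\xi+\epsilon\Gamma_i$ would otherwise be big for small $\epsilon>0$. If
$\tau_i=0$, then $\kappa_i=\rho_i$ by Lemma \ref{lem:Identities}(c). So $F$ is
semistable on the components of $C_i$, and the claim holds again.

As $h$ is a nonnegative combination of the $\Gamma_i$, we get
$\xi\cdot h\leq0$. This is impossible for a nonzero class in $\Cc$, since $h$
lies in the interior of $\Cc$.
\end{proof}

\begin{lemma}
\label{lem:Vanishing}
We have $H^1(\PP^2,\Dc(j))=0$ for all integers $j<T$.
\end{lemma}
\begin{proof}
The bundle $F(-N)$ has $c_1\equiv0$. It is nef by Lemma \ref{lem:Semistable}
and Theorem \ref{thm:Known}(b). Consider
\[
  G:=F^\vee\otimes\Oc_Y\Bigl((j-1)h-\sum_X\gamma_X(T)\Gamma_X\Bigr).
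\]
Since $N\equiv R_T$, we have $G=F(-N)^\vee\otimes M^{-1}$ with
$M\equiv(T-j)h$. Thus $H^1(Y,G)=0$ by Lemma \ref{lem:KV}.

Let $G_0$ be the Galois invariant part of the direct image of $G$ on $\PP^2$.
Because $\beta_H<1$, it agrees with $\Dc(j)$ away from $\Mc$, and so
$G_0\subseteq\Dc(j)$. Near $\Gamma_X$ we trivialize $\Oc((j-1)h)$. Then $G$ is
generated by
\[
  z_1^{-\tau_X}\nu_1\quad\text{and}\quad z_1^{\gamma_X(T)}z_2^{-\beta_2}\nu_2 .
\]
Lemma \ref{lem:Weights} gives $\gamma_X(T)\leq\beta_X\leq m_X-2$. By
\eqref{eq:Theta}, both $\theta_1$ and $\theta_2$ are therefore sections of $G$.
Hence $G_0=\Dc(j)$. By the Leray spectral sequence, $H^1(\PP^2,G_0)$ injects
into $H^1(Y,G)$.
\end{proof}

Next we vary $u$. Put $\delta(u):=\Delta(\beta[u])$ and $|u|:=\sum_Hu_H$. Let
$D(u)$ be the sum of $u_Hu_{H'}$ over the double points $H\cap H'$ of $\Ac$.
For the weights $1-u_H$ on $\Gamma_H$ and $0$ on $\Gamma_X$ we have
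\begin{align*}
  c_1&\equiv(|u|-3)h+\sum_X(2-s_X(u))\Gamma_X,\\
  c_2&=3-|\Mc|-2|u|+\sum_Xs_X(u)+D(u).
\end{align*}
Moreover $\kappa_X=s_X(u)-2$, and $\rho_X$ equals the weight of $\Gamma_X$.
Integrating \eqref{eq:Partials} in these last weights, we find
\begin{equation}
\label{eq:delta}
  \delta(u)=3-2|u|-|u|^2+4D(u)
  +\sum_X\Bigl(s_X(u)^2-(s_X(u)-2)_+^2\Bigr).
\end{equation}

This is a $C^1$ function. Away from $s_X(u)=2$, either $\beta[u]_X$ is locally
zero or $\rho_X=\kappa_X$. So the chain rule and continuity give
$\partial\delta/\partial u_H=2(\kappa_H-\rho_H)$ everywhere. By Lemma
\ref{lem:Identities}(c) we conclude that
\begin{equation}
\label{eq:Critical}
  \delta(w)=0,\qquad
  \frac{\partial\delta}{\partial u_H}(w)=0\quad\text{for }H\notin\Bc .
\end{equation}

\begin{lemma}
\label{lem:Wall}
Let $w'\in(0,1]^\Ac$ be rational. If $\delta\leq0$ on the segment from $w$ to
$w'$ and $\delta(w')<0$, then $\Ac$ is free.
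\end{lemma}
\begin{proof}
By Lemma \ref{lem:Xi}(d), the function
$u\mapsto\max_\omega\xi_\omega(\beta[u])\cdot A$ is continuous and piecewise
affine over $\QQ$ on the segment. It is nonpositive at $w$ by Lemma
\ref{lem:Semistable}, and positive at $w'$ by Theorem \ref{thm:Known}(a). So
there are a rational point $u$ of the segment and a form $\omega$ such that
$\xi:=\xi_\omega(\beta[u])$ satisfies $\xi\cdot A=0$.

By Lemma \ref{lem:Xi}(a), $\xi^2\geq-\delta(u)\geq0$. The Hodge index theorem
gives $\xi\equiv0$ and hence $\delta(u)=0$. Thus $L_\omega(\beta[u])$ is a
subbundle. At $\beta[u]$ we have $\kappa_X-\rho_X=-(2-s_X(u))_+>-2$, so
Proposition \ref{prop:Criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Degenerate}]
i) By Serre duality, $H^1(\Dc(j))$ is dual to $H^1(\Dc(n-4-j))$. One of the
numbers $j$ and $n-4-j$ is smaller than $T$. So all these groups vanish by
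Lemma \ref{lem:Vanishing}, and $\Ac$ is free.

ii) By \eqref{eq:MS} we have $\Delta(\Dc)\leq0$. A stable rank two bundle on
$\PP^2$ has $\Delta>0$, see \cite[Ch.~II]{OSS80}. So the least $r$ with
$H^0(\Dc(r))\neq0$ satisfies $r\leq(n-1)/2$. A nonzero section gives an exact
sequence
\[
  0\to\Oc\to\Dc(r)\to\mathcal I_W(2r-n+1)\to0,
\]
where $W$ is finite of length $\chi_0(\Ac,r)\geq0$. Hence $r$ is at most the
smaller root of $\chi_0(\Ac,t)$, and so $r-2<T$.

Twist the sequence by $\Oc(-2)$. Since $H^2(\Oc(-2))=0$, Lemma
\ref{lem:Vanishing} gives $H^1(\mathcal I_W(2r-n-1))=0$. As $2r-n-1<0$, the
dimension of this group is at least $\length(W)$. Thus $W=\emptyset$, and $\Dc$
splits.

iii) If $\Bc=\Ac$, then $0=d(T)=n-1-2T$, and i) applies. So assume
$\Bc\neq\Ac$. Let $w^\lambda$ be the vector with entry $1$ for $H\in\Bc$ and
entry $\lambda w_H$ for $H\notin\Bc$. By Lemma \ref{lem:Weights} and
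\eqref{eq:delta}, the function $\delta(w^\lambda)$ is a polynomial of degree at
most two for $0\leq\lambda\leq1$. With \eqref{eq:Critical} we obtain
\begin{equation}
\label{eq:Scale}
  \delta(w^\lambda)=c\,(1-\lambda)^2
     -\sum_{X\in\Mc_0}(\lambda s_X(w)-2)_+^2,
  \qquad c:=\delta(w^0),
\end{equation}
for all $\lambda\geq0$ such that $w^\lambda\in[0,1]^\Ac$.

No multiple point lies on exactly one line of $\Bc$. So with $b=|\Bc|$, formula
\eqref{eq:delta} gives
\[
  c=3-2b-b^2+4\sum_p(|\Bc_p|-1).
\]
By \eqref{eq:Chi}, this is the negative of the discriminant of $\chi_0(\Bc,t)$.
Hence $c\leq0$. If $c<0$, then Lemma \ref{lem:Wall} applies with $w'=w^{1/2}$.

Suppose that $c=0$, and let $H$ be a line of largest weight in
$\Ac\setminus\Bc$. If $H$ contains a point $X\in\Mc_0$, then $s_X(w)>2w_H$ by
(D3). So \eqref{eq:Scale} shows that Lemma \ref{lem:Wall} applies with
$w'=w^{1/w_H}$. If $H$ contains no such point, we vary the coordinate $u_H$
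alone. All multiple points on $H$ keep $s_X(u)\geq2$. Thus \eqref{eq:delta} and
\eqref{eq:Critical} give $\delta(u)=-(u_H-w_H)^2$, and Lemma \ref{lem:Wall}
applies once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NoDouble}]
By Theorem \ref{thm:Main} we may assume $d(T)=0$. Let $H$ be the given line of
minimal weight. If $Ta_H\geq1$, then $\Bc=\Ac$ and $2T=n-1$, so Theorem
\ref{thm:Degenerate}~i) applies.

Suppose that $Ta_H<1$. Every line $H'$ meeting $H$ in a double point has the
same weight as $H$, so $\tau_{H'}=0$. Lemma \ref{lem:Identities}(b) then reads
\[
  (b_H-1)\beta_H=\sum_{X\in H}\tau_X .
\]
By (D2) and (D3) we have $b_H\geq2$, and $\tau_X<\beta_H$ for all $X\in H$.
Since $\sum_{H'}\tau_{H'}=T-1>0$, some line has weight larger than $1/T$. It
meets $H$ in a multiple point $X$, and there $\tau_X=0$. So the right side is
smaller than $(b_H-1)\beta_H$, a contradiction. The last assertion of the
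corollary now follows from Lemma \ref{lem:Dunkl}.
\end{proof}


\section{Concluding remarks}
\label{sec:Concl}

Dunkl weights, and all hypotheses of Theorems \ref{thm:Main} and
\ref{thm:Degenerate}, depend only on the intersection lattice. Whenever one of
the theorems applies, every complex realization of that lattice is therefore
free.

\bigskip

The case $d(T)=0$ does occur. Give the lines $x_i=x_j$ of the braid arrangement
on four strands the weights $c_i+c_j$, where the $c_i$ are positive rational
numbers with sum $1$ and $c_1>\frac12$. Then $T=1/c_1$ and $d(T)=0$. The
subarrangement $\Bc$ is the triangle of lines $x_1=x_j$, so Theorem
\ref{thm:Degenerate}~iii) applies. A negative answer to the following question
would show that all Dunkl line arrangements are free.

\begin{problem}
Is there a Dunkl weight on a complex line arrangement such that $d(T)=0$,
$2T\leq n-4$, the polynomial $\chi_0(\Ac,t)$ has no real root below $T+2$, and
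$\chi_0(\Bc,t)$ has no real root?
\end{problem}

Our proofs do not use the inner product beyond Lemma \ref{lem:Dunkl}. It
imposes one further incidence condition: all lines which meet a given line in
double points are concurrent. De Borbon and Veselov \cite{dBV26} exploit this
in the real case, and it may be relevant to the problem.

\bigskip

We expect $T$ to coincide with the hyperbolic exponent of \cite{CHL05}, although
we have not proved this. The proof of Theorem \ref{thm:Main} attaches to the
weight a distinguished foliation $\omega=0$ of $\PP^2$. For the icosahedral
arrangement it should be compared with the Hilbert modular foliations of Mendes
and Pereira \cite{MP05}. A description of these foliations in general might
help to classify Dunkl line arrangements, a problem raised in \cite{dBP24}.


\end{document}
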